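\documentclass[a4paper,11pt,reqno,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The pairing for the elliptic $U(2)$ dynamical quantum group]
{A short evaluation of the pairing for the elliptic $U(2)$ dynamical quantum group}
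\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Koelink and van Norden, the pairing of two matrix elements of
irreducible corepresentations of the elliptic $U(2)$ dynamical quantum group is
a terminating very-well-poised ${}_{12}V_{11}$-series. A short proof is given,
which assumes no summation or transformation formula. The pairing is a
coefficient in the expansion of a product of two theta functions, and the
expansion of each factor is read off from zeros. A misprinted power of $q$ in
the original statement is corrected.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical quantum group in the sense of Etingof and Varchenko \cite{EtinV}
carries a pairing as soon as its $R$-matrix solves the quantum dynamical
Yang-Baxter equation, see Rosengren \cite{RoseDual}. The basic elliptic example,
studied by Felder and Varchenko \cite{FeldV}, is the elliptic $U(2)$ dynamical
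quantum group. For this example Koelink and van Norden \cite[Thm.~5.8]{KoelvN}
have evaluated the pairing of two arbitrary matrix elements of irreducible
corepresentations as an elliptic hypergeometric series. This is the main explicit
result of their paper, and from it they recover the identities of Frenkel and
Turaev \cite{FrenT}. We give a short proof of this evaluation, which is
Theorem \ref{thm:main} below.

The proof in \cite{KoelvN} has three stages. It starts from an explicit
expression for the matrix elements, obtained from the commutation relations in
\cite{KoelvNR}. Next the generators are paired with all matrix elements, case by
case. Finally the resulting operators are composed, in a computation that is left
to the reader. Rosengren \cite{RoseFelder} has since computed more general
pairings, which lead to multivariable series, and he has identified pairings of
products of generators with partition functions of Baxter's solid-on-solid model.
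This links the theorem to the fused weights of Date, Jimbo, Kuniba, Miwa and Okado
\cite{DateJKMO}, see also Konno \cite{Konn} and Aggarwal \cite{Agga}. The shortest
treatment of these weights known to us is again due to Rosengren. In
\cite[\S 3.5]{RoseLect} they are recognised as connection coefficients between two
bases of theta functions, and in \cite{RoseElem} such coefficients are computed by
applying an elliptic binomial theorem twice. That binomial theorem is the
Frenkel-Turaev summation.

We take over Rosengren's idea of using connection coefficients, which is a form of
Baxter's vertex-face correspondence \cite{Baxt}. Proposition \ref{prop:generating}
is in substance his result on fused weights, and the formula of Proposition
\ref{prop:binomial} is his form of the Frenkel-Turaev summation. The argument is
simpler than this route in three places.

First, no summation has to be quoted or verified. In \cite[\S 3]{RoseElem} the
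binomial coefficients are guessed and then checked against a recurrence, and
Schlosser \cite{Schl} obtains them from a calculus of elliptic difference
operators. Here they are written down from their zeros, using that the function
to be expanded is symmetric in its variable and its parameter. This function is
the reproducing kernel of \cite{RoseSkl}, where its expansion is derived from an
invariant integral. Characterisation by zeros is familiar from Rains's
interpolation functions \cite{Rain}. Second, no transformation is needed. The series
found in \cite{RoseElem} has other parameters than the one in \cite{KoelvN}.
Expanding the two factors of the product separately, as in the convolution
formulas of \cite{RoseElem}, gives the required series term by term. Third, the
connection coefficients come straight from the product rules for the pairing, so
that neither a lattice model nor a fusion procedure has to be set up.

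The contents are arranged as follows. In section \ref{sec:prelim} we fix notation
and recall the pairing and the matrix elements. In section \ref{sec:expansion} we
derive the binomial expansion. In section \ref{sec:pairing} we state and prove the
theorem. No lemma from \cite{KoelvN} is used, and the numbering of \cite{KoelvN}
refers to the arXiv version of December 2004.

\section{Preliminaries on the elliptic quantum group}\label{sec:prelim}

In \S \ref{ssec:theta} we collect the notation for theta functions. In
\S \ref{ssec:qgroup} and \S \ref{ssec:matrixelts} we recall as much of the setting
of \cite{KoelvN}, \cite{KoelvNR} as is needed to define the two sides of the theorem.

\subsection{Theta functions}\label{ssec:theta}

Let $0<p,q<1$ and $\theta(z)=\prod_{i\geq 0}(1-zp^i)(1-p^{i+1}/z)$. For $n\geq 0$ put
$(a)_n=\prod_{i=0}^{n-1}\theta(aq^{2i})$ and $(a)_{-n}=1/(aq^{-2n})_n$. Several
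arguments in one symbol denote a product. The series in question is
\begin{equation}\label{eq:defV}
{}_{12}V_{11}(a_1;a_6,\ldots,a_{12})=\sum_{l\geq 0}
\frac{\theta(a_1q^{4l})}{\theta(a_1)}\,
\frac{(a_1,a_6,\ldots,a_{12})_l}{(q^2,q^2a_1/a_6,\ldots,q^2a_1/a_{12})_l}\,q^{2l},
\end{equation}
see \cite[Ch.~11]{GaspR}. We calculate with the odd function $[x]=q^{-x}\theta(q^{2x})$ and with
\begin{equation}\label{eq:additive}
[x]_n=q^{-nx-n(n-1)/2}\,(q^{2x})_n,\qquad n\in\Z,
\end{equation}
so that $[x]_n=[x][x+1]\cdots[x+n-1]$ for $n\geq 0$. For $m,n\in\Z$ we have
\begin{equation}\label{eq:rules}
[x]_{m+n}=[x]_m[x+m]_n,\qquad [x]_n=(-1)^n[1-x-n]_n .
\end{equation}
For $n\geq 0$ define
\[
P_n(x;a)=[a+x]_n[a-x]_n .
\]
This is an even function of $x$, it vanishes at $x=a,\ldots,a+n-1$, and
$P_{l+m}(x;a)=P_l(x;a)P_m(x;a+l)$. Weierstrass's addition formula, see
\cite[\S 1.4]{RoseLect}, reads
\begin{equation}\label{eq:addition}
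P_1(x;a)=\frac{[a+c][a-c]}{[b+c][b-c]}\,P_1(x;b)
+\frac{[a+b][a-b]}{[c+b][c-b]}\,P_1(x;c).
\end{equation}
Apart from $[-x]=-[x]$, it is the only identity for theta functions that we use.

The formula to be proved is an identity between meromorphic functions of $q$ and the
other continuous parameters, so we may take these generic. In particular we assume
$[i]\neq 0$ for all integers $i\neq 0$.

\subsection{The quantum group and its pairing}\label{ssec:qgroup}

The non-zero entries of the elliptic $R$-matrix, with dynamical parameter $\la$ and
spectral parameter $q^{2u}$, are $R^{a,a}_{a,a}=1$ and
\begin{equation}\label{eq:R}
R^{a,-a}_{a,-a}=\frac{[u][\la+1+a]}{[u+1][\la+1]},\qquad
R^{-a,a}_{a,-a}=\frac{[1][\la+1-au]}{[u+1][\la+1]},\qquad a=\pm1 .
\end{equation}
The elliptic $U(2)$ dynamical quantum group $\E=\bigoplus_{m,n\in\Z}\E_{mn}$ is generated by
elements $L_{ab}(z)\in\E_{ab}$, $a,b=\pm1$, two copies of the field of meromorphic
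functions on $\C$, and the inverse determinants. The comultiplication and the counit
are multiplicative, with
\[
\De(L_{ab}(z))=\sum_{c=\pm1}L_{ac}(z)\otimes L_{cb}(z),\qquad
\ep(L_{ab}(z))=\de_{ab}T_{-a},
\]
where $(T_af)(\la)=f(\la+a)$. Put $\al=L_{1,1}$ and $\ga=L_{-1,1}$. Two of the defining
relations are, for $z_1/z_2=q^{2u}$,
\begin{align*}
R^{1,-1}_{1,-1}\,\al(z_1)\ga(z_2)+R^{-1,1}_{1,-1}\,\ga(z_1)\al(z_2)&=\ga(z_2)\al(z_1),\\
R^{1,-1}_{-1,1}\,\al(z_1)\ga(z_2)+R^{-1,1}_{-1,1}\,\ga(z_1)\al(z_2)&=\al(z_2)\ga(z_1).
\end{align*}
For $u=1$ the left hand sides agree by \eqref{eq:R}. This gives the one relation that we need,
\begin{equation}\label{eq:exchange}
\ga(z)\al(q^2z)=\al(z)\ga(q^2z).
\end{equation}

The pairing $\E^{\mathrm{cop}}\times\E\to D_{\mathfrak h^\ast}$ of \cite[\S 3]{KoelvN} is
bilinear and takes values in the difference operators in $\la$. We state its defining
properties in terms of the bigrading and the comultiplication
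$\De(X)=\sum X_{(1)}\otimes X_{(2)}$ of $\E$. If $X\in\E_{ab}$ and $Y\in\E_{cd}$, then
$\pair{X}{Y}$ is a meromorphic function times $T_{-a-c}$, and it is zero unless
$a+c=b+d$. Moreover $\pair{X}{1}=\pair{1}{X}=\ep(X)$, and
\begin{subequations}\label{eq:pairing}
\begin{align}
\label{eq:pairgen}
\pair{L_{ab}(w)}{L_{cd}(z)}&=R^{b,d}_{a,c}\,T_{-a-c},&& w/z=q^{2u},\\
\label{eq:pairleft}
\pair{XX'}{Y}&=\sum\pair{X}{Y_{(1)}}\,T_\rho\,\pair{X'}{Y_{(2)}},&& Y_{(1)}\in\E_{c\rho},\\
\label{eq:pairright}
\pair{X}{YY'}&=\sum\pair{X_{(2)}}{Y}\,T_\rho\,\pair{X_{(1)}}{Y'},&& X_{(2)}\in\E_{\rho b}.
\end{align}
\end{subequations}

\subsection{Matrix elements}\label{ssec:matrixelts}

The corepresentation $V^N$ has the basis
\[
v_k(z)=\ga(z)\cdots\ga(q^{2(N-k-1)}z)\,\al(q^{2(N-k)}z)\cdots\al(q^{2(N-1)}z),
\qquad 0\leq k\leq N,
\]
and its matrix elements are defined by $\De(v_k(z))=\sum_j t^N_{kj}(z)\otimes v_j(z)$.

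For a word $\ba=(a_1,\ldots,a_N)$ in the letters $\pm1$, let $\ba_\pm$ be the number of
letters equal to $\pm1$, and let $\om(\ba)=\ba_+-\ba_-$. For words of equal length put
\[
L_{\ba,\bb}(z)=L_{a_1b_1}(z)L_{a_2b_2}(q^2z)\cdots L_{a_Nb_N}(q^{2(N-1)}z)
\in\E_{\om(\ba),\om(\bb)}.
\]
Then $\De(L_{\ba,\bb}(z))=\sum_{\be}L_{\ba,\be}(z)\otimes L_{\be,\bb}(z)$. By
\eqref{eq:exchange} we have $L_{\ba,(1,\ldots,1)}(z)=v_k(z)$ whenever $\ba_+=k$.
Applying $\De$ to this equality gives
\begin{equation}\label{eq:twords}
t^N_{kj}(z)=\sum_{\bb:\ \bb_+=j}L_{\ba,\bb}(z)\qquad
\text{for any $\ba$ of length $N$ with $\ba_+=k$}.
\end{equation}

\section{Expansions determined by their zeros}\label{sec:expansion}

In this section we expand $P_n(x;a)$ in the products $P_l(x;b)P_{n-l}(x;c)$. The only
tool is the triangularity in Lemma \ref{lem:basis}. It is applied first in the variable
$x$ and then in the parameter $a$.

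Let $\Theta_n$ be the span of the even functions $x\mapsto P_1(x;a_1)\cdots P_1(x;a_n)$
with $a_i\in\C$. We assume that $[2b+i]$, $[2c+i]$ and $[b\pm c+i]$ are non-zero for all $i\in\Z$.

\begin{lemma}\label{lem:basis}
The functions $E_l(x)=P_l(x;b)P_{n-l}(x;c)$, $0\leq l\leq n$, form a basis of $\Theta_n$.
Let $f=\sum_i f_iE_i$ and $l+m=n$.
\par\noindent {\rm (i)}
The coefficient $f_l$ is a fixed linear combination of $f(b),\ldots,f(b+l)$. If $f$
vanishes at $b,\ldots,b+l-1$, then $f_i=0$ for $i<l$ and $f_l=f(b+l)/E_l(b+l)$.
\par\noindent {\rm (ii)}
If $f$ vanishes at $b,\ldots,b+l-1$ and at $c,\ldots,c+m-1$, then $f=f_lE_l$.
\end{lemma}

\begin{proof}
By \eqref{eq:addition} the $n+1$ monomials of degree $n$ in $P_1(x;b)$ and $P_1(x;c)$ span
$\Theta_n$. Since $E_l(b+i)=0$ for $0\leq i<l$ and $E_l(b+l)\neq0$, the matrix
$(E_l(b+i))_{l,i=0}^n$ is triangular and invertible. This gives the basis and (i).
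Interchanging $b$ and $c$ reverses the order of the basis, so (ii) follows by using (i) twice.
\end{proof}

\begin{prop}\label{prop:binomial}
We have $P_n(x;a)=\sum_{l+m=n}B_{l,m}(a;b,c)\,P_l(x;b)P_m(x;c)$, where
\begin{equation}\label{eq:B}
B_{l,m}(a;b,c)=\frac{[m+1]_l}{[1,b-c-m]_l\,[c-b-l]_m}\cdot[a-c]_l\,[a-b]_m
\cdot\frac{[a+c+m]_l\,[a+b+l]_m}{[b+c]_{l+m}} .
\end{equation}
\end{prop}

\begin{proof}
Let $B(a)$ be the coefficient of $E_l$ in $P_n(\,\cdot\,;a)$, and let $m=n-l$. For
$0\leq i<m$ the function $P_n(x;b-i)$ vanishes at $x=b,\ldots,b+l$. So Lemma
\ref{lem:basis}(i) gives the first, and by symmetry also the second, of
\begin{equation}\label{eq:zeros}
B(b-i)=0\quad(0\leq i<m),\qquad B(c-i)=0\quad(0\leq i<l).
\end{equation}
Put $\kappa=(n-1)/2$ and $y=a+\kappa$. By \eqref{eq:rules},
\[
P_n(x;a)=(-1)^nP_n(y;x-\kappa).
\]
So each value $P_n(x;a)$ belongs to $\Theta_n$ as a function of $y$, and by Lemma
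\ref{lem:basis}(i) the same holds for $B$. As $B$ is even in $y$, \eqref{eq:zeros} provides
the zeros required in Lemma \ref{lem:basis}(ii) for the pair $(-b-\kappa,-c-\kappa)$.
Hence $B$ is a constant multiple of
\begin{equation}\label{eq:product}
(-1)^nP_m(y;-b-\kappa)P_l(y;-c-\kappa)=[a-b,a+b+l]_m\,[a-c,a+c+m]_l .
\end{equation}

To find the constant take $a=b-m$. Since $P_n(x;b-m)=P_m(x;b-m)P_l(x;b)$, Lemma
\ref{lem:basis}(i) gives
\[
B(b-m)=\frac{P_m(b+l;b-m)}{P_m(b+l;c)}=\frac{[2b+l-m,-n]_m}{[b+c+l,c-b-l]_m},
\]
while \eqref{eq:product} equals $[-m,2b+l-m]_m[b-c-m,b+c]_l$. Dividing, and using
$[-n]_m/[-m]_m=[m+1]_l/[1]_l$, we obtain \eqref{eq:B}.
\end{proof}

\section{The pairing of matrix elements}\label{sec:pairing}

We can now state the evaluation of Koelink and van Norden. Its proof is given at the end
of the section, after we have turned the pairing into an expansion problem in
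Proposition \ref{prop:generating}.

\begin{thm}\label{thm:main}
Let $0\leq r,s\leq M$ and $0\leq k,j\leq N$, and put $\nu=M-r-s$. Then
\begin{equation}\label{eq:main}
\pair{t^M_{rs}(w)}{t^N_{kj}(z)}=\de_{s+j,r+k}\ C\,V\ T_{M+N-2s-2j},
\end{equation}
where
\begin{align*}
V={}&{}_{12}V_{11}\bigl(q^{2(\la+\nu-s+1)};\,q^{-2r},\,q^{-2s},\,q^{2(\la-s+1)},\,
q^{2(\la+\nu+N-k+2)},\\
&\hspace{32mm} q^{2(\la+\nu-k+1)},\,q^{2(k-s)}z/w,\,q^{2(M-N+k-s+1)}w/z\bigr),\\
C={}&(-1)^\nu q^{\nu(2\la-2s+\nu+1)}\,
\frac{(q^{2(\nu+1)},q^{2(k-s+1)},q^{2(\la+\nu-k+2)}w/z)_s}
{(q^2,q^{2(\la+\nu-s+2)},q^{2(\nu+1)}w/z)_s}\\
&\times\frac{(q^{2(N-k+s-r+1)},q^{2(k+s-\la-N)}w/z)_r}{(q^{-2(\la+M-2s)},q^{2(M-r+1)}w/z)_r}\,
\frac{(q^{2(k-\nu-\la)},q^{2(s-k+1)}w/z)_\nu}{(q^{2(\la-s+1)},q^2w/z)_\nu}.
\end{align*}
\end{thm}

\begin{remark}\label{rmk:main}
(i) The series runs over $0\leq l\leq\min(r,s)$. If $\nu<0$ or $k<s$, then a zero of $C$
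meets a pole of $V$. As usual the product is then formed termwise, reading $(a)_s/(a)_l$ as
$(aq^{2l})_{s-l}$ for $a=q^{2(\nu+1)}$ and $a=q^{2(k-s+1)}$. The theorem includes these
cases. No other denominator vanishes for generic parameters. In particular
$(q^{2(k-s-N)})_l\neq0$, because $j\leq N$ gives $r\leq N-k+s$.
\par\noindent
(ii) In \cite[Thm.~5.8]{KoelvN} the power of $q$ in $C$ is printed as $q^{\nu(\la-s+1)}$, and
everything else is as above. This is a misprint. For $M=N=1$ and $r=s=k=j=0$ it would give
$q^{-\la-1}T_2$, whereas the pairing is $T_2$ by \eqref{eq:pairgen}.
\end{remark}

Write $w/z=q^{2u}$. Instead of $(\la,u)$ we use the coordinates $\xi=(\xi_+,\xi_-)$ given by
\[
\xi_-+\xi_+=u+1,\qquad \xi_--\xi_+=\la+1,
\]
and we define the functions $Z$ by
\[
\pair{L_{\ba,\bb}(w)}{L_{\bc,\bd}(z)}=Z^{\bb,\bd}_{\ba,\bc}(\xi)\,T_{-\om(\ba)-\om(\bc)} .
\]
Put $\si(\ba)=(\ba_+,\ba_-)$ and $\tau(\ba)=(\ba_-,\ba_+)$. The condition
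$\om(\ba)+\om(\bc)=\om(\bb)+\om(\bd)$ on the bigrading says that
\begin{equation}\label{eq:conservation}
Z^{\bb,\bd}_{\ba,\bc}=0\quad\text{unless}\quad \si(\ba)-\tau(\bc)=\si(\bb)-\tau(\bd).
\end{equation}
Denoting concatenation of words by juxtaposition, \eqref{eq:pairleft} and
\eqref{eq:pairright} become
\begin{subequations}
\begin{align}
\label{eq:Zleft}
Z^{\bb\bb',\bd}_{\ba\ba',\bc}(\xi)&=\sum_{\be}Z^{\bb,\be}_{\ba,\bc}(\xi)\,
Z^{\bb',\bd}_{\ba',\be}(\xi+\si(\bb)),\\
\label{eq:Zright}
Z^{\bb,\bd\bd'}_{\ba,\bc\bc'}(\xi)&=\sum_{\be}Z^{\bb,\bd}_{\be,\bc}(\xi)\,
Z^{\be,\bd'}_{\ba,\bc'}(\xi-\tau(\bc)).
\end{align}
\end{subequations}
Indeed, the last factor is evaluated at $(\la-\om(\bb),u+\bb_++\bb_-)$ in \eqref{eq:Zleft}, and
at $(\la-\om(\bc),u-\bc_+-\bc_-)$ in \eqref{eq:Zright}. Finally we put
\[
\Phi_{\ba}(\xi)=P_{\ba_+}(x;\xi_+)\,P_{\ba_-}(x;\xi_-),\quad\text{so that}\quad
\Phi_{\ba\ba'}(\xi)=\Phi_{\ba}(\xi)\,\Phi_{\ba'}(\xi+\si(\ba)).
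\]

\begin{prop}\label{prop:generating}
For all words $\ba$ and $\bc$,
\[
\sum_{\bb,\bd}Z^{\bb,\bd}_{\ba,\bc}(\xi)\,\Phi_{\bb}(\xi)=\Phi_{\ba}(\xi-\tau(\bc)).
\]
\end{prop}

\begin{proof}
If one of the words is empty, then $Z^{\bb,\bd}_{\ba,\bc}=\de_{\ba\bb}\de_{\bc\bd}$ and the
statement is clear. It is also clear for two equal letters. For $\ba=(a)$ and $\bc=(-a)$ it reads
\[
P_1(x;\xi_a-1)=R^{a,-a}_{a,-a}\,P_1(x;\xi_a)+R^{-a,a}_{a,-a}\,P_1(x;\xi_{-a}),
\]
which by \eqref{eq:R} is an instance of \eqref{eq:addition}.

Now use induction on the total length. If the second word splits as $\bc\bc'$, then
\eqref{eq:Zright} and summation over $\bb,\bd$ turn the left hand side into
\[
\sum_{\be,\bd'}Z^{\be,\bd'}_{\ba,\bc'}(\xi-\tau(\bc))\,\Phi_{\be}(\xi-\tau(\bc))
=\Phi_{\ba}(\xi-\tau(\bc\bc')).
\]
If the first word splits as $\ba\ba'$, then \eqref{eq:Zleft} and summation over $\bb',\bd$ turn it into
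\[
\sum_{\bb,\be}Z^{\bb,\be}_{\ba,\bc}(\xi)\,\Phi_{\bb}(\xi)\,\Phi_{\ba'}(\xi+\si(\bb)-\tau(\be)).
\]
By \eqref{eq:conservation} the last factor can be replaced by
$\Phi_{\ba'}(\xi-\tau(\bc)+\si(\ba))$. The remaining sum is $\Phi_{\ba}(\xi-\tau(\bc))$, and the
product of the two is $\Phi_{\ba\ba'}(\xi-\tau(\bc))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Kronecker delta and the shift operator in \eqref{eq:main} are dictated by the bigrading. So
let $s+j=r+k$, and write the pairing as $W\,T_{M+N-2s-2j}$. Put $K=N-k$. Apply Proposition
\ref{prop:generating} to words of lengths $M$ and $N$ with $\ba_+=r$ and $\bc_+=k$. By
\eqref{eq:twords} and \eqref{eq:conservation}, $W$ is the coefficient of the basis element
$P_s(x;\xi_+)P_{M-s}(x;\xi_-)$ in
\[
P_{M-r}(x;\xi_--k)\,P_r(x;\xi_+-K).
\]
By Proposition \ref{prop:binomial} we expand the first factor in the products
$P_{s-l}(x;\xi_+)P_{\nu+l}(x;\xi_-)$. In the term with index $l$ we expand the second factor with
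$(b,c)=(\xi_++s-l,\xi_-+\nu+l)$, so that the two products join up. This gives
\begin{equation}\label{eq:sum}
W=\sum_{l=\max(0,-\nu)}^{\min(r,s)}
B_{s-l,\nu+l}(\xi_--k;\xi_+,\xi_-)\,B_{l,r-l}(\xi_+-K;\xi_++s-l,\xi_-+\nu+l).
\end{equation}

It remains to write \eqref{eq:sum} in the notation of the theorem. Put $h=\la+1$ and $g=h+\nu-s$.
By \eqref{eq:B} the summand is $1/[u+1]_M$ times the product of the six entries on the left below,
three from each $B$. By \eqref{eq:rules}, each entry equals its value at $l=0$ times the entry on its right.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{l|l}
\dfrac{[\nu+l+1]_{s-l}}{[1,-h-\nu-l]_{s-l}\,[h-s+l]_{\nu+l}}
&\dfrac{[g+2l]}{[g]}\,\dfrac{[-s,h-s]_l}{[g+s+1,\nu+1]_l}\\
{[-k]_{s-l}\,[h-k]_{\nu+l}}
&(-1)^l\dfrac{[h+\nu-k]_l}{[k-s+1]_l}\\
{[u+1+h-k+\nu+l]_{s-l}\,[u+1-k+s-l]_{\nu+l}}
&(-1)^l\dfrac{[k-s-u]_l}{[u+1+h-k+\nu]_l}\\
\dfrac{[r-l+1]_l}{[1,-g-r-l]_l\,[g+l]_{r-l}}
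&\dfrac{[g,-r]_l}{[1,g+r+1]_l}\\
{[-h-K-\nu-l]_l\,[l-K-s]_{r-l}}
&(-1)^l\dfrac{[h+K+\nu+1]_l}{[-K-s]_l}\\
{[u+1-K+M-s]_l\,[u+1-h-K+s]_{r-l}}
&(-1)^l\dfrac{[u+1-K+M-s]_l}{[h+K-r-s-u]_l}
\end{array}
\]
For the first row note that
\[
[-h-\nu-l]_{s-l}\,[h-s+l]_{\nu+l}=(-1)^{s-l}\,[h-s+l]_{\nu+s+1}/[g+2l].
\]
In the first two rows we use the convention of Remark \ref{rmk:main}(i). The factor
$[\nu+l+1]_{s-l}$ vanishes for $0\leq l<-\nu$, so the sum can always start at $l=0$.

By \eqref{eq:additive}, a quotient $[x_1,\ldots,x_i]_n/[y_1,\ldots,y_i]_n$ equals
$q^{nd}(q^{2x_1},\ldots,q^{2x_i})_n/(q^{2y_1},\ldots,q^{2y_i})_n$ with
$d=y_1+\cdots+y_i-x_1-\cdots-x_i$. In the right column the signs cancel, and each of the eight
numerator parameters $x_i$ has the partner $g+1-x_i$ in the denominator. The $x_i$ add up to
$4g+2$, so $d=4$. Since $[g+2l]/[g]=q^{-2l}\theta(q^{2g+4l})/\theta(q^{2g})$, the product of the
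right column is the $l$-th term of $V$.

Finally take $l=0$ in the left column and divide by
$[u+1]_M=[u+1]_\nu[u+1+\nu]_s[u+1+M-r]_r$. Reflecting $[-k]_s$, $[-h-\nu]_s$, $[-K-s]_r$, $[g]_r$
and $[h-k]_\nu$ by \eqref{eq:rules}, we get
\begin{multline*}
(-1)^\nu\,\frac{[\nu+1,\,k-s+1,\,u+1+h-k+\nu]_s}{[1,\,g+1,\,u+1+\nu]_s}\\
\times\frac{[K+s-r+1,\,u+1-h-K+s]_r}{[1-g-r,\,u+1+M-r]_r}\,
\frac{[1-h+k-\nu,\,u+1-k+s]_\nu}{[h-s,\,u+1]_\nu}.
\end{multline*}
The three quotients have $d=0$, $d=0$ and $d=2\la-2s+\nu+1$, so this is $C$. Hence $W=CV$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agga} A.~Aggarwal, \emph{Dynamical stochastic higher spin vertex models},
Selecta Math. (N.S.) \textbf{24} (2018), 2659--2735.

\bibitem{Baxt} R.J.~Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional
anisotropic Heisenberg chain II}, Ann. Physics \textbf{76} (1973), 25--47.

\bibitem{DateJKMO} E.~Date, M.~Jimbo, A.~Kuniba, T.~Miwa and M.~Okado, \emph{Exactly solvable SOS
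models II: Proof of the star-triangle relation and combinatorial identities},
Adv. Stud. Pure Math. \textbf{16} (1988), 17--122.

\bibitem{EtinV} P.~Etingof and A.~Varchenko, \emph{Solutions of the quantum dynamical Yang-Baxter
equation and dynamical quantum groups}, Comm. Math. Phys. \textbf{196} (1998), 591--640.

\bibitem{FeldV} G.~Felder and A.~Varchenko, \emph{On representations of the elliptic quantum group
$E_{\tau,\eta}(sl_2)$}, Comm. Math. Phys. \textbf{181} (1996), 741--761.

\bibitem{FrenT} I.B.~Frenkel and V.G.~Turaev, \emph{Elliptic solutions of the Yang-Baxter equation
and modular hypergeometric functions}, in: The Arnold-Gelfand Mathematical Seminars,
Birkh\"auser, 1997, 171--204.

\bibitem{GaspR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge Univ. Press, 2004.

\bibitem{KoelvN} E.~Koelink and Y.~van Norden, \emph{Pairings and actions for dynamical quantum
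groups}, Adv. Math. \textbf{208} (2007), 1--39; arXiv:math/0412205.

\bibitem{KoelvNR} E.~Koelink, Y.~van Norden and H.~Rosengren, \emph{Elliptic $U(2)$ quantum group
and elliptic hypergeometric series}, Comm. Math. Phys. \textbf{245} (2004), 519--537.

\bibitem{Konn} H.~Konno, \emph{The vertex-face correspondence and the elliptic $6j$-symbols},
Lett. Math. Phys. \textbf{72} (2005), 243--258.

\bibitem{Rain} E.M.~Rains, \emph{$BC_n$-symmetric abelian functions},
Duke Math. J. \textbf{135} (2006), 99--180.

\bibitem{RoseDual} H.~Rosengren, \emph{Duality and self-duality for dynamical quantum groups},
Algebr. Represent. Theory \textbf{7} (2004), 363--393.

\bibitem{RoseSkl} H.~Rosengren, \emph{Sklyanin invariant integration},
Int. Math. Res. Not. (2004), 3207--3232.

\bibitem{RoseElem} H.~Rosengren, \emph{An elementary approach to $6j$-symbols (classical, quantum,
rational, trigonometric, and elliptic)}, Ramanujan J. \textbf{13} (2007), 131--166.

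\bibitem{RoseFelder} H.~Rosengren, \emph{Felder's elliptic quantum group and elliptic hypergeometric
series on the root system $A_n$}, Int. Math. Res. Not. (2011), 2861--2920.

\bibitem{RoseLect} H.~Rosengren, \emph{Elliptic hypergeometric functions}, lectures at OPSF-S6,
arXiv:1608.06161.

\bibitem{Schl} M.J.~Schlosser, \emph{A Taylor expansion theorem for an elliptic extension of the
Askey-Wilson operator}, Contemp. Math. \textbf{471} (2008), 175--186.

\end{thebibliography}

\end{document}
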